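\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Pfin}{\mathbf{P}^{\mathrm{fin}}}
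\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Limits of homogeneous spaces]
{Metric measure limits of homogeneous spaces of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study the high-dimensional limits of the spaces $G_n/K_n$, where $G_n$ is
  $SO(n)$, $SU(n)$, or $Sp(n)$, $K_n$ is any proper closed subgroup, and the
  invariant metric has bounded distortion.  According to the size of the first
  eigenvalue, the sequence is a L\'evy family, infinitely dissipates, or
  accumulates only at virtual quotients of Gaussian spaces by compact groups.
  We give a necessary and sufficient spectral condition for the limit to be
  Gaussian.  As applications, we determine the limits of Stiefel manifolds of
  arbitrary rank and of simply connected compact irreducible symmetric spaces
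  whose rank tends to infinity.
\end{abstract}


\maketitle

\section{Introduction}

In Gromov's metric measure geometry \cite{Gromov,Shioya:book}, a metric measure
space (an \emph{mm-space}) $X$ is studied through the family $\cP_X$ of its
$1$-Lipschitz images.  This family is a \emph{pyramid}.  The space of pyramids
is compact, so that even sequences of unbounded dimension have limits.  A basic
example is the \emph{virtual Gaussian space} $\cP_{\Gamma^\infty_{\sigma^2}}$,
the limit as $r\to\infty$ of the Euclidean spaces $\Gamma^r_{\sigma^2}$ with the
centered Gaussian measure of variance $\sigma^2$.

Shioya \cite{Shioya} found a phase transition for spheres and complex
projective spaces.  Below the radius $\sqrt n$ they form a L\'evy family, and
above it they infinitely dissipate.  At that order they converge to a virtual
Gaussian space and to its Hopf quotient, respectively.  These limits were
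obtained for the Euclidean distance, and Kazukawa \cite{Kazukawa} obtained them
for the Riemannian distance.  Ozawa and Shioya \cite{OS} proved the transition
from concentration to dissipation for further families.  Shioya and Takatsu
\cite{ST} found the limits of Grassmann manifolds of fixed rank, and of
(projective) Stiefel manifolds of $m$-frames in dimension $n$ under a condition
that restricts $m$ to about $n^{1/3}$.  They left open the Stiefel manifolds of
larger rank and the Grassmann manifolds of growing rank.  Very recently,
Cacciatori, Shioya, Ursino, and Yokota \cite{CSUY} proved that $SO(n)$,
$SU(n)$, $Sp(n)$, and $\mathrm{Spin}(n)$, with suitably scaled bi-invariant
metrics, have Gaussian limits.  In this paper we treat all homogeneous spaces of
$SO(n)$, $SU(n)$, and $Sp(n)$ at once, and the metrics need not come from
bi-invariant ones.

Our setting is the following.  Let $F=\R$, $\C$, or $\mathbb H$, let
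$d:=\dim_\R F$, and let $G_n$ be $SO(n)$, $SU(n)$, or $Sp(n)$ accordingly.  Let
$K_n$ be a proper closed subgroup of $G_n$.  Let $g_n$ be a left-invariant
Riemannian metric on $G_n$ that is also invariant under right translations by
$K_n$.  We give
\[
M_n:=G_n/K_n
\]
the quotient Riemannian metric and the normalized volume measure.  We say that
$\{g_n\}$ has \emph{bounded distortion} if $b_n\le g_n\le\Lambda b_n$ for some
bi-invariant metrics $b_n$ and a constant $\Lambda$.  This puts no restriction
on the size of $M_n$.

Denote by $\lambda_1(M_n)$ the first positive eigenvalue of the Laplacian of
$M_n$.  The group $K_n$ acts by right translations on each eigenspace of the
Laplacian of $(G_n,g_n)$.  For a natural number $D$, let $\nu_D(M_n)$ be the
least positive eigenvalue of $(G_n,g_n)$ whose eigenspace contains a nonzero
$K_n$-invariant subspace of dimension at most $D$.  Note that
$\nu_D(M_n)\le\lambda_1(M_n)$.

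A \emph{Gaussian quotient} is an mm-space $(\R^r,\|\cdot\|_2,\gamma)/Q$, where
$\gamma$ is a centered Gaussian measure and $Q\subset O(r)$ is a closed subgroup
preserving $\gamma$.  A \emph{virtual Gaussian quotient} is the closure of
$\bigcup_j\cP_{X_j}$ for a sequence of Gaussian quotients
$X_1\prec X_2\prec\cdots$.  Both limits in \cite{Shioya} are of this form.

\begin{thm}\label{thm:main}
  Assume that $\{g_n\}$ has bounded distortion, and set
  $\sigma_n:=\lambda_1(M_n)^{-1/2}$.
  \begin{enumerate}
  \item $\{M_n\}$ is a L\'evy family if and only if $\sigma_n\to0$.
  \item $\{M_n\}$ infinitely dissipates if and only if $\sigma_n\to+\infty$.
  \item If $\sigma_n\to\sigma\in(0,+\infty)$, then every weak limit of a
    subsequence of $\{\cP_{M_n}\}$ is a virtual Gaussian quotient.
  \item If $\sigma_n\to\sigma\in(0,+\infty)$, then $\cP_{M_n}$ converges weakly
    to a virtual Gaussian space if and only if
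    \begin{equation}\label{eq:criterion}
      \lim_{n\to\infty}\frac{\nu_D(M_n)}{\lambda_1(M_n)}=1
      \qquad\text{for every $D$.}
    \end{equation}
    In this case the limit is $\cP_{\Gamma^\infty_{\sigma^2}}$.
  \end{enumerate}
\end{thm}

The theorem and its proof apply equally to any sequence of indices
$n_j\to\infty$.  The limits in (3) are described in Proposition
\ref{prop:limit}, though we do not reduce the non-Gaussian ones to a closed
form.  Condition \eqref{eq:criterion} explains the difference between the two
examples of \cite{Shioya}: for large $D$, the ratio tends to $1$ for spheres and
to $1/2$ for complex projective spaces.  It holds automatically if $K_n$ is
trivial.  Thus the Gaussian limit of \cite{CSUY} for $G_n$ persists for all
left-invariant metrics of bounded distortion.

We give two applications.  Write $\cP_{\Gamma^\infty}:=\cP_{\Gamma^\infty_1}$.

\begin{thm}\label{thm:symmetric}
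  Let $M_j$, $j=1,2,\dots$, be simply connected irreducible symmetric spaces of
  compact type with $\dim M_j\to\infty$, scaled so that $\lambda_1(M_j)=1$.
  Then $\cP_{M_j}$ converges weakly to $\cP_{\Gamma^\infty}$ if and only if, for
  each $k$, only finitely many terms are non-spheres of rank at most $k$.  In
  particular, this convergence holds whenever the rank tends to infinity.
\end{thm}

Let $V^F_{n,m}$ be the Stiefel manifold of $n\times m$ matrices over $F$ with
orthonormal columns.  Let $\mathrm{Gr}^F_{n,m}$ be the Grassmann manifold, its
quotient by the $F$-unitary group of size $m$.  The Frobenius norm induces a
Euclidean and a Riemannian distance on $V^F_{n,m}$, and both descend to
$\mathrm{Gr}^F_{n,m}$.  For $t>0$, $tX$ denotes $X$ with the distance multiplied
by $t$.

\begin{thm}\label{thm:Stiefel}
  Let $1\le m_n<n$.  The following hold for both distances.
  \begin{enumerate}
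  \item If $m_n/n\to\alpha\in[\,0,1\,]$, then the pyramid associated with
    $\sqrt{dn}\,V^F_{n,m_n}$ converges weakly to
    $\cP_{\Gamma^\infty_{2/(2-\alpha)}}$.
  \item If $\min\{m_n,n-m_n\}\to\infty$, then the pyramid associated with
    $\sqrt{dn}\,\mathrm{Gr}^F_{n,m_n}$ converges weakly to
    $\cP_{\Gamma^\infty_{1/2}}$.
  \end{enumerate}
\end{thm}

This settles the two cases left open in \cite{ST}.  The variance in (1)
interpolates between the value $1$ for spheres and the value $2$ for groups.

Let us describe the proof.  As in \cite{CSUY}, we compare Haar and Gaussian
moments in fixed degree and pass to a Fock space.  We work in an ultraproduct
and single out the \emph{primitive} polynomials, those orthogonal to all
products of lower degree.  They are Gaussian and generate all polynomials.  For
polynomials on Gaussian space, this idea is the regularity lemma of De and
Servedio \cite{DS}; see also \cite{HMP}.  We also borrow the contraction
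criterion and the use of the inverse Laplacian from the Malliavin--Stein method
\cite{NP}.  Two further facts make the general case accessible.  First, the
gradients of primitive polynomials have asymptotically constant inner products
for \emph{every} left-invariant metric of bounded distortion (Proposition
\ref{prop:Gaussian}).  Second, functions on $M_n$ depend only on those primitive
polynomials that lie in $K_n$-modules of bounded dimension (Lemma
\ref{lem:finite}).

\section{Preliminaries}

\subsection{Pyramids}

We use the terminology of \cite{Shioya,Shioya:book}.  We write $X\prec Y$ if
some $1$-Lipschitz map $Y\to X$ pushes $\mu_Y$ forward to $\mu_X$, and we set
$\cP_X:=\{\,X'\mid X'\prec X\,\}$.  The box distance $\square$ is a separable
metric on the set $\cX$ of isomorphism classes of mm-spaces.  A pyramid is a
nonempty, $\square$-closed, directed, and downward closed subset of $\cX$.
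Pyramids $\cP_n$ \emph{converge weakly} to $\cP$ if every element of $\cP$ is a
$\square$-limit of spaces $X_n\in\cP_n$, and every $\square$-limit of a
subsequence of spaces $X_n\in\cP_n$ lies in $\cP$.  This convergence comes from
a compact metric and is compatible with changes of scale.

A L\'evy family is defined by $\ObsDiam(X_n;-\kappa)\to0$ for all $\kappa>0$.
Infinite dissipation is defined by
$\Sep(X_n;\kappa_0,\dots,\kappa_l)\to\infty$ for all positive $\kappa_i$ with
$\sum\kappa_i<1$.  We shall use the inequality
\begin{equation}\label{eq:Sep}
  \Sep(X;\kappa,\kappa)\le\ObsDiam(X;-\kappa'),\qquad 0<\kappa'<\kappa.
\end{equation}

For a probability measure $\fm$ on $\R^k$, put
$[\fm]:=(\R^k,\|\cdot\|_\infty,\fm)$.  The next lemma collects facts on
measurements from \cite[\S3]{Shioya}.

\begin{lem}\label{lem:measurement}
  \begin{enumerate}
  \item Every mm-space $X$ is a $\square$-limit of spaces $[\Phi_*\mu_X]$, where
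    the maps $\Phi:X\to(\R^k,\|\cdot\|_\infty)$ are bounded and $1$-Lipschitz.
  \item If $\fm_j\to\fm$ weakly, then $\square([\fm_j],[\fm])\to0$.
  \item If $\cP_{X_n}\to\cP$ weakly and $[\fm]\in\cP$, then there are
    $1$-Lipschitz maps $f_n:X_n\to(\R^k,\|\cdot\|_\infty)$ with
    $(f_n)_*\mu_{X_n}\to\fm$.  They may be chosen uniformly bounded if $\fm$ has
    compact support.
  \end{enumerate}
\end{lem}

\subsection{Asymptotically Lipschitz maps}

\begin{defn}
  Borel maps $u_n$ from mm-spaces $X_n$ to a metric space $Z$ are
  \emph{asymptotically $1$-Lipschitz} if, for each $R>0$, there are
  $\varepsilon_n\to0$ and Borel sets $\Omega_n\subset X_n$ with
  $\mu_{X_n}(\Omega_n)\to1$ such that
  \[
  d_Z(u_n(x),u_n(y))\le(1+\varepsilon_n)\,d_{X_n}(x,y)
  \]
  whenever $x,y\in\Omega_n$ and $d_{X_n}(x,y)\le R$.
\end{defn}

\begin{lem}\label{lem:extension}
  For such maps $u_n$ and any bounded $1$-Lipschitz map
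  $\Phi:Z\to(\R^k,\|\cdot\|_\infty)$, there are $1$-Lipschitz maps
  $f_n:X_n\to(\R^k,\|\cdot\|_\infty)$ with
  $\|f_n-\Phi\circ u_n\|_{L^2}\to0$.  The same is true with limits taken along
  an ultrafilter.
\end{lem}

\begin{proof}
  Take $R>2\sup\|\Phi\|_\infty$.  Then $(1+\varepsilon_n)^{-1}\Phi\circ u_n$ is
  $1$-Lipschitz on $\Omega_n$.  Extend each component to $X_n$ by McShane's
  theorem and truncate it at $\pm R$.
\end{proof}

\subsection{Classical groups}

Put $N:=dn$ and $V:=F^n=\R^N$, so that $G_n\subset O(N)$.  Let
$J_1=I,J_2,\dots,J_d$ be the right multiplications on $V$ by the standard units
of $F$.  They span the commutant of $G_n$.  We denote the Haar probability
measure by $\mu$, and we always assume that $n$ is large.  The bi-invariant
metrics are then the multiples of
\[
g_0(\xi,\eta):=N\operatorname{Re}\tr(\xi^*\eta).
\]
In \S\ref{sec:poly} and \S\ref{sec:ultra} we assume
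\begin{equation}\label{eq:normalization}
  \Lambda^{-1}g_0\le g_n\le\Lambda g_0 .
\end{equation}
Let $L$ and $L_0$ be the nonnegative Laplacians of $g_n$ and $g_0$.  Write
$\nabla f\cdot\nabla h$ for the pointwise inner product of the $g_n$-gradients.
If $\{\xi_i\}$ is a $g_n$-orthonormal basis of left-invariant vector fields,
then $L=-\sum\xi_i^2$ and $\nabla f\cdot\nabla h=\sum(\xi_if)(\xi_ih)$.  Hence
$\Lambda^{-1}L_0\le L\le\Lambda L_0$ as quadratic forms, and
\begin{equation}\label{eq:Leibniz}
  L(fh)=(Lf)h+f\,Lh-2\,\nabla f\cdot\nabla h .
\end{equation}
Taking a trace shows that the Casimir operator of $g_0$ acts on $V$ as the
scalar
\[
c_n:=\frac{\dim G_n}{nN}=\frac12+O(1/n).
\]
For the representation theory used below we refer to \cite{GW}.

\section{Polynomials on classical groups}\label{sec:poly}

Let $\cA_p\subset L^2(G_n)$ be the space of real polynomials of degree at most
$p$ in the real matrix entries.  Put $H_p:=\cA_p\ominus\cA_{p-1}$, and let
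$\Pi_p$ be the orthogonal projection onto $H_p$.  These spaces are invariant
under all translations, hence under $L$ and $L_0$.  Constants denoted by $C$ or
implied by $O(\cdot)$ are independent of $n$.  They may depend on $\Lambda$ and
on the degrees and other fixed parameters.

The first lemma and the first estimate of the second are known
(cf.~\cite{EKLM} and \cite[Proposition 4.1]{CSUY}).  We include short proofs.

\begin{lem}\label{lem:spectrum}
  For $p\ge1$, we have $L_0\le pc_n+p^2/N$ on $\cA_p$, and
  \[
  L_0\ge pc_n\max\{1/2,\,1-2p/n\}\qquad\text{on $\cA_{p-1}^\perp$.}
  \]
\end{lem}

\begin{proof}
  On the matrix coefficients of the representation with highest weight $\beta$,
  the operator $L_0$ is the scalar $c(\beta)=|\beta|^2+2\ip\beta\rho$, where
  $\rho$ is half the sum of the positive roots.  Each weight $\beta'$ of $V_\C$
  satisfies $|\beta'|^2\le1/N$ and $2\ip{\beta'}\rho\le c_n$.  This gives the
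  upper bound.

  Every dominant weight $\beta$ of $G_n$ is a sum of highest weights $\varpi_i$
  occurring in exterior powers of the natural complex module or of its dual.
  The degrees $k_i$ of these powers can be taken at most $n/2$ for $SO(n)$ and
  $SU(n)$, and at most $n$ for $Sp(n)$.  In these two cases,
  $c(\varpi_i)/c_n$ equals $k_i(n-k_i)/(n-1)$ and $k_i(2n+2-k_i)/(2n+1)$,
  respectively.  Dominant weights have nonnegative inner products, so
  \[
  c(\beta)\ge\sum_ic(\varpi_i)\ge c_n\sum_ik_i\max\{1/2,\,1-k_i/n\}.
  \]
  The representation occurs in the tensor power of $V_\C$ of order $\sum k_i$.
  Therefore $\sum k_i\ge p$ if it contributes to $\cA_{p-1}^\perp$.  The lower
  bound follows by considering separately whether or not some $k_i$ exceeds
  $2p$.
\end{proof}

\begin{lem}\label{lem:hyper}
  Fix $p$, $q<\infty$, and $R>0$.  For $h\in\cA_p$, let $h^*(x)$ be the supremum
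  of $|h|$ on the $g_n$-ball of radius $R$ about $x$.  Then
  \[
  \|h\|_{q}\le C\|h\|_2\qquad\text{and}\qquad\|h^*\|_2\le C\|h\|_2 .
  \]
\end{lem}

\begin{proof}
  The Ricci curvature of $g_0$ is a quarter of the Casimir eigenvalue of the
  adjoint representation.  By Lemma \ref{lem:spectrum} it is at least $c_n/8$.
  The Bakry--\'Emery theorem \cite{BGL} thus gives $t>0$, independent of $n$,
  such that $\|e^{-tL_0}u\|_q\le\|u\|_2$.  Apply this to $u=e^{tL_0}h$, whose
  norm is at most $C\|h\|_2$ by Lemma \ref{lem:spectrum}.

  Under nonnegative Ricci curvature, Wang's Harnack inequality \cite{Wang}
  states that
  \[
  (e^{-L_0}u(y))^2\le e^{d_0(x,y)^2/2}\,(e^{-L_0}u^2)(x),
  \]
  where $d_0$ is the distance of $g_0$.  Put $u=e^{L_0}h$, take the supremum
  over $y$ in the ball, and integrate in $x$.
\end{proof}

We now represent $H_p$ by tensors.  Identify $E:=V\otimes V$ with the space of
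real $N\times N$ matrices, and let $\cE\subset E$ be the commutant of the $J_q$.
Note that $G_n\subset\cE$.  For $U\in E^{\otimes p}$, define
\[
f_U(x):=n^{p/2}\ip U{x^{\otimes p}},\qquad x\in G_n .
\]
We have $f_Uf_{U'}=f_{U\otimes U'}$.

\begin{defn}[Harmonic tensor]
  Let $V_p\subset V^{\otimes p}$ consist of the tensors annihilated by the
  contraction of any two slots with any $J_q$.  We call the elements of
  \[
  \cT_p:=(V_p\otimes V_p)\cap\Sym^p\cE\subset E^{\otimes p}
  \]
  \emph{harmonic}.  Here the two copies of $V_p$ refer to the row indices and
  the column indices.  We denote by $U^\circ$ the orthogonal projection of
  $U\in E^{\otimes p}$ to $\cT_p$.  For harmonic $S$ and $T$, we denote by
  $S\otimes_rT$ their contraction along $r$ factors $\cE$.
\end{defn}

\begin{lem}\label{lem:moment}
  For fixed degrees and large $n$, the following hold.
  \begin{enumerate}
  \item $H_p=\{\,f_T\mid T\in\cT_p\,\}$, and $\Pi_pf_U=f_{U^\circ}$ for
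    $U\in E^{\otimes p}$.
  \item $\ip{f_S}{f_T}=p!\,\ip ST+O(1/n)\|S\|\|T\|$ for $S,T\in\cT_p$.
  \item If $S\in\cT_a$, $T\in\cT_b$, and $r:=(a+b-c)/2$, then
    \[
    \|\Pi_c(f_Sf_T)\|_2\le C\bigl(\|S\otimes_rT\|+n^{-1}\|S\|\|T\|\bigr).
    \]
    The first term is omitted unless $r$ is an integer with
    $0\le r\le\min\{a,b\}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We use the leading order of the Weingarten calculus \cite{CS}.  Let $\pi$ be a
  partition of $\{1,\dots,2m\}$ into pairs $s<t$, each carrying a label
  $q\in\{1,\dots,d\}$.  Let $e_\pi\in V^{\otimes2m}$ be the product of the
  tensors $J_q$ placed in the corresponding slots $(s,t)$.  By the first
  fundamental theorem of invariant theory, for $k<n$ the $G_n$-fixed part of
  $V^{\otimes k}$ is zero if $k$ is odd, and is spanned by the $e_\pi$ if
  $k=2m$.

  If $\pi$ and $\tau$ have the same pairs, then
  $\ip{e_\pi}{e_\tau}=N^m\delta_{\pi\tau}$.  Otherwise this inner product is a
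  product of at most $m-1$ traces of orthogonal matrices, so it is $O(N^{m-1})$.
  Inverting the Gram matrix, we find that the projection onto the fixed part is
  \begin{equation}\label{eq:Weingarten}
    \int x^{\otimes2m}\,d\mu(x)
    =N^{-m}\sum_{\pi,\tau}(\delta_{\pi\tau}+O(1/n))\,e_\pi\otimes e_\tau .
  \end{equation}

  Let $T\in\cT_p$ and $U\in E^{\otimes q}$ with $q<p$.  Every pairing of the
  slots of $T\otimes U$ joins two slots of $T$.  Hence $\int f_Tf_U\,d\mu=0$,
  and $f_T\in H_p$.  Next, the orthogonal projections onto $V_p\otimes V_p$,
  onto $\cE^{\otimes p}$, and onto the symmetric tensors commute, and the last
  two do not change $f_U$.  The space $V_p^\perp$ is $G_n$-invariant and is
  spanned by tensors with a $G_n$-fixed factor $J_q$.  So $f_U$ has degree less
  than $p$ if $U\perp V_p\otimes V_p$.  It follows that
  $f_U-f_{U^\circ}\in\cA_{p-1}$ for every $U\in E^{\otimes p}$, which proves
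  (1).

  Let $T_1,\dots,T_l$ be harmonic, of total degree $2m$.  The number
  $\ip{T_1\otimes\dots\otimes T_l}{e_\pi\otimes e_\tau}$ vanishes if $\pi$ or
  $\tau$ joins two slots of the same $T_i$.  Otherwise it is a complete
  contraction in which no tensor is contracted with itself, and repeated use of
  the Cauchy--Schwarz inequality bounds it by $\prod\|T_i\|$.  In the terms with
  $\pi=\tau$, we sum over the labels using $\sum_qJ_qAJ_q^{-1}=d\cdot A$ for
  $A\in\cE$.  Then \eqref{eq:Weingarten} becomes
  \[
  \int f_{T_1}\cdots f_{T_l}\,d\mu
  =\sum_\pi\operatorname{contr}_\pi(T_1,\dots,T_l)+O(1/n)\prod_i\|T_i\|.
  \]
  Here $\pi$ runs over the unlabelled pairings that join no two slots of the
  same $T_i$, and the contraction uses the inner product of $\cE$.  The case
  $l=2$ is (2).  For three tensors $S$, $T$, and $U\in\cT_c$, such pairings
  exist only if $r$ is as stated, and each of them contributes
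  $\ip{S\otimes_rT}U$.  Together with (1) and (2), this gives (3).
\end{proof}

The following estimate allows us to use arbitrary left-invariant metrics.

\begin{lem}\label{lem:top}
  For $f\in H_a$ and $h\in H_b$, we have
  \[
  \|\Pi_{a+b}(\nabla f\cdot\nabla h)\|_2\le Cn^{-1/2}\|f\|_2\|h\|_2 .
  \]
\end{lem}

\begin{proof}
  Write $f=f_S$ and $h=f_T$ with $S$ and $T$ harmonic.  A left-invariant field
  $\xi$ acts by $\xi f_S=f_{\xi S}$, where $\xi S\in\cT_a$ is given by the
  action on the column indices.  Thus $\nabla f\cdot\nabla h=f_U$ with
  $U:=\sum_i\xi_iS\otimes\xi_iT$.  In terms of the Gram matrices
  $R_S:=(\ip{\xi_iS}{\xi_jS})_{ij}$ and $R_T$, we have
  \[
  \|U\|^2=\tr(R_SR_T)\le\|R_S\|_{\rm op}\tr R_T .
  \]
  A $g_n$-unit vector $\xi$ has operator norm at most $(\Lambda/N)^{1/2}$ on
  $V$.  Hence $\|R_S\|_{\rm op}\le a^2\Lambda\|S\|^2/N$.  Lemmas
  \ref{lem:moment}(2) and \ref{lem:spectrum} give
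  $\tr R_T\le C\ip{Lh}h\le C\|T\|^2$.  So $\|U\|\le Cn^{-1/2}\|S\|\|T\|$, and
  Lemma \ref{lem:moment}(1),(2) yields the assertion.
\end{proof}

\section{Gaussian structure of the ultraproduct}\label{sec:ultra}

Fix a nonprincipal ultrafilter $\omega$ on the set of indices.  In this section
all limits are taken along $\omega$.  The Hilbert ultraproduct of the spaces
$L^2(G_n)$ consists of the classes $f=[f_n]$ of bounded sequences, with
$\|f\|=\lim\|f_n\|_2$.  Let $\bA_p$ and $\bH_p$ be its closed subspaces
represented by sequences in $\cA_p$ and $H_p$, and put $\bA:=\bigcup_p\bA_p$.

By Lemma \ref{lem:hyper}, $\bA$ is an algebra, and the product
$\bA_a\times\bA_b\to\bA_{a+b}$ is continuous.  The mean $\mathbb E$, the
operators $\Pi_p$ and $L$, and the product $\nabla f\cdot\nabla h$ are defined
on $\bA$ term by term.  By Lemma \ref{lem:spectrum}, $L$ is bounded and
self-adjoint on each $\bH_p$, and it is positive with a bounded inverse if
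$p\ge1$.  The same lemma shows that
\begin{equation}\label{eq:tail}
  \Bigl\|f_n-\sum_{q<p}\Pi_qf_n\Bigr\|_2^2
  \le\frac{2\Lambda}{pc_n}\int|\nabla f_n|^2\,d\mu .
\end{equation}
In particular, a uniformly bounded sequence of $1$-Lipschitz functions defines
an element of the closure $\overline\bA$.

\begin{defn}[Primitive element]
  For $p\ge1$, let $\bD_p$ be the closed span of the elements $\Pi_p(fh)$ with
  $f\in\bH_a$, $h\in\bH_b$, $a,b\ge1$, and $a+b=p$.  Put
  $\bP_p:=\bH_p\ominus\bD_p$.  We call the elements of the algebraic direct sum
  $\bP:=\bigoplus_{p\ge1}\bP_p$ \emph{primitive}.
\end{defn}

\begin{prop}\label{prop:Gaussian}
  \begin{enumerate}
  \item Each $\bP_p$ is invariant under $L$, and hence under $L^{-1}$ and the
    spectral projections of $L$.
  \item For $Y,Y'\in\bP$, the element $\nabla Y\cdot\nabla Y'$ is the constant
    $\ip{LY}{Y'}$.
  \item If $Y_1,\dots,Y_r\in\bP$ are orthonormal, then the joint laws of their
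    representatives converge to the standard Gaussian measure $\gamma^r$.
  \item The algebra $\R[\bP]$ generated by $\bP$ is dense in $\overline\bA$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) By \eqref{eq:Leibniz} and Lemma \ref{lem:top}, each generator of $\bD_p$
  satisfies
  \[
  L\,\Pi_p(fh)=\Pi_p((Lf)h)+\Pi_p(f\,Lh)\in\bD_p .
  \]
  As $L$ is bounded and self-adjoint on $\bH_p$, it also preserves $\bP_p$.

  (2) Let $Y=[f_{S_n}]\in\bP_a$ with $S_n\in\cT_a$.  For $0<r<a$, let
  $\|S_n\|_{(r)}$ be the operator norm of $S_n$ regarded as a bilinear form on
  $E^{\otimes r}\times E^{\otimes(a-r)}$.  Since
  $S_n\in\cT_r\otimes\cT_{a-r}$, this norm equals $\ip{S_n}{U_n\otimes U_n'}$
  for some harmonic unit tensors $U_n$ and $U_n'$.  Primitivity and Lemma
  \ref{lem:moment}(1),(2) give
  \[
  0=\ip Y{[f_{U_n}][f_{U'_n}]}=a!\,\lim\|S_n\|_{(r)} .
  \]

  Now let $Y'=[f_{T_n}]\in\bP_b$ and $0<c<a+b$.  Suppose that $r=(a+b-c)/2$ is
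  an integer not exceeding $\min\{a,b\}$.  Then $r\ge1$, and $r<\max\{a,b\}$
  because $c>0$.  If $r<a$, say, then
  \[
  \|S_n\otimes_rT_n\|\le\|S_n\|_{(r)}\|T_n\|\to0 .
  \]
  By Lemma \ref{lem:moment}(3), we conclude that $YY'\in\bH_0\oplus\bH_{a+b}$.
  By (1), the same holds for $(LY)Y'$, $Y\,LY'$, and $L(YY')$.  It therefore
  holds for $\nabla Y\cdot\nabla Y'$ by \eqref{eq:Leibniz}.  The component of
  the latter in $\bH_{a+b}$ vanishes by Lemma \ref{lem:top}, and its mean is
  $\ip{LY}{Y'}$.

  (3) For $Y\in\bP$ and $k\ge1$, integration by parts and (2) give
  \[
  \mathbb E[Y^{k+1}]=k\,\mathbb E[Y^{k-1}\,\nabla Y\cdot\nabla L^{-1}Y]
  =k\|Y\|^2\,\mathbb E[Y^{k-1}].
  \]
  Also $\mathbb E[Y]=0$.  These are the moments of a centered Gaussian law, and
  they determine it.  Apply this to all linear combinations of the $Y_i$.

  (4) We show by induction that $\R[\bP]\cap\bA_p$ is dense in
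  $\bA_p=\bA_{p-1}\oplus\bD_p\oplus\bP_p$.  A generator $\Pi_p(fh)$ of $\bD_p$
  differs from $fh$ by an element of $\bA_{p-1}$.  The induction hypothesis
  applies to this element and to $f$ and $h$.  The continuity of the product
  finishes the induction.
\end{proof}

Thus $\bP$ is a Gaussian space, and we have the chaos decomposition
\cite{Janson}
\begin{equation}\label{eq:chaos}
  \overline\bA\cong\bigoplus_{j\ge0}\Sym^j\overline\bP ,
\end{equation}
in which symmetric products correspond to Wick products ${:}Y_1\cdots Y_j{:}$.
For an orthonormal system $Y=(Y_1,\dots,Y_r)$ in $\bP$, the substitution
$\Phi\mapsto\Phi(Y)$ extends from polynomials to an isometry
$L^2(\gamma^r)\to\overline\bA$.  Let $Y^{(n)}:G_n\to\R^r$ be representatives of
bounded degree.  If $\Phi$ is continuous and of polynomial growth, then
$\Phi(Y)=[\Phi\circ Y^{(n)}]$, by (3) and the uniform moment bounds of Lemma
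\ref{lem:hyper}.

The group $\bK:=\prod_nK_n$ acts on the ultraproduct by right translations.
This action preserves products and commutes with $L$ and $\Pi_p$.  So it
preserves each $\bP_p$, and \eqref{eq:chaos} is equivariant.

\begin{defn}[Finite element]
  An element of $\overline\bA$ is \emph{finite} if its $\bK$-orbit spans a
  finite-dimensional space.  We denote by $\Pfin$ the space of finite primitive
  elements, and set
  \[
  \nu:=\inf\{\,\ip{LY}Y\mid Y\in\Pfin,\ \|Y\|=1\,\}.
  \]
\end{defn}

The next proof is the usual weak mixing argument for Gaussian actions.

\begin{lem}\label{lem:finite}
  Every finite element lies in the closure of $\R[\Pfin]$.
\end{lem}

\begin{proof}
  Let $\bQ$ be the closure of $\Pfin$, and let $\bQ':=\overline\bP\ominus\bQ$.
  A finite element of $\bQ'$ is orthogonal to its own components in the spaces
  $\bP_p$, since these lie in $\Pfin$.  Hence $\bQ'$ has no nonzero finite
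  element.

  The closure of $\R[\Pfin]$ is $\bigoplus_j\Sym^j\bQ$.  By \eqref{eq:chaos},
  its orthogonal complement embeds equivariantly in $\bQ'\otimes\bQ''$ for some
  orthogonal representation $\bQ''$ of $\bK$.  Suppose that $\bQ'\otimes\bQ''$
  has a nonzero finite-dimensional invariant subspace.  The partial trace over
  $\bQ''$ of the projection onto this subspace is a nonzero positive trace class
  operator on $\bQ'$ that commutes with $\bK$.  Its top eigenspace consists of
  finite elements, which is impossible.  So every finite element has zero
  component in the orthogonal complement.
\end{proof}

\begin{lem}\label{lem:nu}
  We have $\nu=\inf_D\lim\nu_D(M_n)$.  Moreover, if $f\in\bA$ is finite and
  $Lf=\theta f$ with $0<\theta<2\nu$, then $f$ is primitive.
\end{lem}

\begin{proof}
  The chain rule and Proposition \ref{prop:Gaussian}(2) imply, for
  $Y_i\in\bP$,
  \[
  L\,{:}Y_1\cdots Y_j{:}\;=\sum_{i=1}^j{:}Y_1\cdots(LY_i)\cdots Y_j{:}\,.
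  \]
  Consider the closed span of the Wick products of $j$ elements of
  $\Pfin\cap\bA_p$.  It is an $L$-invariant subspace of $\bA_{jp}$ on which
  $L\ge j\nu$.  So it is orthogonal to every eigenvector with eigenvalue less
  than $j\nu$.  By Lemma \ref{lem:finite}, a nonzero finite eigenvector
  $f\in\bA$ with eigenvalue $\theta>0$ therefore satisfies $\theta\ge\nu$.  If
  $\theta<2\nu$, it lies in $\overline\bP\cap\bA=\bP$.

  Suppose that $\theta:=\lim\nu_D(M_n)$ is finite.  Choose unit eigenfunctions
  for $\nu_D(M_n)$ in $K_n$-invariant subspaces of dimension at most $D$.  By
  Lemma \ref{lem:spectrum}, they have bounded degree for $\omega$-almost all
  $n$.  They define a finite eigenvector in $\bA$ with eigenvalue $\theta>0$.
  Hence $\nu\le\theta$.

  Conversely, let $W\subset\bP$ be a $\bK$-invariant subspace of dimension $D$.
  Represent an orthonormal basis of $W$ by orthonormal systems in
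  $\cA_p\ominus\cA_0$, for a fixed $p$.  Let $R_n$ be the orthogonal projections
  onto their spans.  Since $W$ is invariant under every sequence
  $(k_n)\in\bK$, we have
  \[
  \lim\sup_{k\in K_n}\|kR_nk^{-1}-R_n\|_{\rm op}=0 .
  \]
  The average of $kR_nk^{-1}$ over $K_n$ is therefore asymptotic to $R_n$.  Its
  spectral subspace $W_n$ for $(1/2,\infty)$ is $K_n$-invariant, has dimension
  $D$ for $\omega$-almost all $n$, and represents $W$.  The projection of $W_n$
  to any eigenspace of $L$ is invariant and has dimension at most $D$.  So
  $\ip{Lh}h\ge\nu_D(M_n)\|h\|_2^2$ for $h\in W_n$.  Passing to the limit gives
  $\nu\ge\inf_D\lim\nu_D(M_n)$.
\end{proof}

\section{Limits of homogeneous spaces}

In this section we prove Theorem \ref{thm:main}.  We first locate the critical
scale.

\begin{lem}\label{lem:gap}
  Under \eqref{eq:normalization}, we have $C^{-1}\le\lambda_1(M_n)\le C$ for all
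  large $n$.
\end{lem}

\begin{proof}
  The lower bound is contained in Lemma \ref{lem:spectrum}.  For the upper bound
  we use the following theorem of Guralnick and Tiep \cite[Theorem 1.4]{GT}.
  Let $\mathcal G$ be $GL(Z)$, $O(Z)$, or $Sp(Z)$, where $Z$ is a complex vector
  space of dimension at least $7$.  Let $\mathcal K\subset\mathcal G$ be a
  Zariski closed subgroup that has reductive identity component and does not
  contain $[\mathcal G,\mathcal G]$.  Then
  \[
  \dim\End_{\mathcal K}(Z^{\otimes4})>\dim\End_{\mathcal G}(Z^{\otimes4}).
  \]
  We apply this to the natural complex module of $G_n$ and to the
  complexification of $K_n$.  For $n>8$, the groups $\mathcal G$ and $G_n$ have
  the same invariants in $\End(Z^{\otimes4})$.  Hence some $v\in V^{\otimes8}$
  is fixed by $K_n$ but not by $G_n$.  One of the functions
  $x\mapsto\ip u{x^{\otimes8}v}$ is then a nonconstant function on $M_n$ that
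  belongs to $\cA_8$.  Now use Lemma \ref{lem:spectrum}.
\end{proof}

This is the only place where \cite{GT}, which depends on the classification of
finite simple groups, is used.  In Theorems \ref{thm:symmetric} and
\ref{thm:Stiefel}, $\lambda_1$ is computed directly.

Assume \eqref{eq:normalization}, and pass to a subsequence along which
$\cP_{M_n}$ converges weakly to a pyramid $\cP$.  Take $\omega$ on the index set
of this subsequence.  Let $W\subset\bP$ be a finite-dimensional
$\bK$-invariant subspace with an orthonormal basis $Y=(Y_1,\dots,Y_r)$.  Define
positive definite matrices
\[
A:=(\ip{LY_i}{Y_j})_{ij},\qquad B:=(\ip{L^{-1}Y_i}{Y_j})_{ij},
\]
and write $|v|_S:=(v\cdot Sv)^{1/2}$ for a positive definite matrix $S$.  Let
$Q_W\subset O(r)$ be the closure of the group of matrices by which $\bK$ acts on
$Y$.  It commutes with $A$, so that
\[
X_W:=(\R^r,|\cdot|_{A^{-1}},\gamma^r)/Q_W
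\]
is a Gaussian quotient after the change of variables $A^{-1/2}$.  Observe that
$\Phi(Y)$ is $\bK$-fixed if and only if $\Phi\in L^2(\gamma^r)$ is
$Q_W$-invariant.

\begin{prop}\label{prop:limit}
  $\cP$ is the $\square$-closure of $\bigcup_W\cP_{X_W}$, where $W$ runs over
  the finite-dimensional $\bK$-invariant subspaces of $\bP$.
\end{prop}

\begin{proof}
  We identify functions on $M_n$ with right $K_n$-invariant functions on $G_n$.
  Limits are taken along $\omega$.

  We first prove $X_W\in\cP$.  By Proposition \ref{prop:Gaussian}(2), the
  entries of the matrix $(\nabla Y_i^{(n)}\cdot\nabla Y_j^{(n)})_{ij}-A$ are
  polynomials of bounded degree that tend to zero in $L^2$.  By Lemma
  \ref{lem:hyper}, so do their suprema over balls of any fixed radius $R$.
  Hence there are $\varepsilon_n\to0$ and sets $\Omega_n\subset G_n$ with
  $\mu(\Omega_n)\to1$ such that
  \[
  (\nabla Y_i^{(n)}\cdot\nabla Y_j^{(n)})_{ij}\le(1+\varepsilon_n)^2A
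  \]
  on the $R$-neighborhood of $\Omega_n$.  Integrating along minimal geodesics,
  we see that the maps $Y^{(n)}:G_n\to(\R^r,|\cdot|_{A^{-1}})$ are
  asymptotically $1$-Lipschitz.

  Let $\Phi:X_W\to(\R^k,\|\cdot\|_\infty)$ be bounded and $1$-Lipschitz, and
  regard it as a $Q_W$-invariant map on $\R^r$.  Lemma \ref{lem:extension} gives
  $1$-Lipschitz maps $f_n$ on $G_n$ with $[f_n]=\Phi(Y)$.  This class is
  $\bK$-fixed, so $\sup_{k\in K_n}\|kf_n-f_n\|_2\to0$.  The averages of $f_n$
  over $K_n$ are thus $1$-Lipschitz maps on $M_n$ that represent $\Phi(Y)$.
  Their laws converge to $\Phi_*\gamma^r$.  By Lemma
  \ref{lem:measurement}(2),(1), we obtain $[\Phi_*\gamma^r]\in\cP$ and then
  $X_W\in\cP$.

  For the opposite inclusion, it suffices to approximate a space
  $[\fm]\in\cP$ with compact support.  By Lemma \ref{lem:measurement}(3), there
  are uniformly bounded $1$-Lipschitz maps $(f_n^1,\dots,f_n^k)$ on $M_n$ whose
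  laws converge to $\fm$.  By \eqref{eq:tail}, each $f^l:=[f^l_n]$ is a
  $\bK$-fixed element of $\overline\bA$.  Let $\varepsilon>0$.  By Lemma
  \ref{lem:finite}, there is a subspace $W$ such that each $f^l$ lies within
  $\varepsilon$ of $\R[W]$.

  We enlarge $W$ to the sum of its images under the maps $\Pi_p$ and the
  spectral projections of $L$ for the intervals
  $[\,(1+\varepsilon)^s,(1+\varepsilon)^{s+1})$, $s\in\mathbb Z$.  The new space
  is still a finite-dimensional invariant subspace of $\bP$.  The matrices $A$
  and $B$ are block diagonal with respect to this decomposition, and comparing
  the blocks gives
  \begin{equation}\label{eq:AB}
    B\le(1+\varepsilon)A^{-1}.
  \end{equation}
  Let $\Phi^l(Y)$, $\Phi^l\in L^2(\gamma^r)$, be the orthogonal projection of
  $f^l$ to the closure of $\R[W]$.  Then $\Phi^l$ is $Q_W$-invariant and
  $\|f^l-\Phi^l(Y)\|\le\varepsilon$.

  We claim that $\Phi^l$ is $1$-Lipschitz for $|\cdot|_B$.  Put
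  $Z_i:=L^{-1}Y_i\in\bP$.  Proposition \ref{prop:Gaussian}(2) gives
  $\nabla Y_j\cdot\nabla Z_i=\delta_{ij}$ and
  $\nabla Z_i\cdot\nabla Z_j=B_{ij}$.  For $\phi\in C_c^\infty(\R^r;\R^r)$,
  consider the vector fields
  $\zeta_n:=\sum_i\phi_i(Y^{(n)})\nabla Z_i^{(n)}$ on $G_n$.  They satisfy
  \[
  [-\dv\zeta_n]=Y\cdot\phi(Y)-(\dv\phi)(Y),\qquad
  \int|\zeta_n|\,d\mu\to\int|\phi|_B\,d\gamma^r .
  \]
  Since $|\nabla f^l_n|\le1$, integration by parts on $G_n$ yields
  \[
  \int\Phi^l\,(x\cdot\phi-\dv\phi)\,d\gamma^r
  =\lim\int\nabla f^l_n\cdot\zeta_n\,d\mu\le\int|\phi|_B\,d\gamma^r .
  \]
  Absorbing the Gaussian density into $\phi$, we see that the distributional
  gradient of $\Phi^l$ is a function bounded by $1$ in the norm dual to
  $|\cdot|_B$.  The claim follows.

  By \eqref{eq:AB}, the map
  $\Psi:=(1+\varepsilon)^{-1/2}(\Phi^1,\dots,\Phi^k)$ is $1$-Lipschitz on $X_W$.
  Thus $[\Psi_*\gamma^r]\prec X_W$.  Moreover
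  $\|f^l-\Psi^l(Y)\|\le\varepsilon(1+\|f^l\|)$ for each $l$, so $\Psi_*\gamma^r$
  tends weakly to $\fm$ as $\varepsilon\to0$.  Lemma \ref{lem:measurement}(2)
  now gives the required approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Write $M_n=t_nM_n'$, where $M'_n$ satisfies \eqref{eq:normalization}.  By
  Lemma \ref{lem:gap}, the ratio $\sigma_n/t_n$ is bounded above and away from
  zero.

  We prove (1) and (2).  The Poincar\'e and Chebyshev inequalities give
  \[
  \ObsDiam(M_n;-\kappa)\le2\sigma_n/\sqrt\kappa .
  \]
  So $\{M_n\}$ is a L\'evy family if $\sigma_n\to0$.  By \eqref{eq:Sep},
  infinite dissipation forces $\sigma_n\to\infty$.

  Next, let $\cP$ be any subsequential limit of $\cP_{M'_n}$.  By Lemmas
  \ref{lem:nu} and \ref{lem:gap}, $\nu$ is finite, so there is a nonzero $W$.
  The function $|x|_{A^{-1}}$ is $1$-Lipschitz on $X_W$, and its law $\fm$ has
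  no atoms.  Given $\kappa_i>0$ with $\sum\kappa_i<1$, choose open intervals at
  positive mutual distances whose $\fm$-measures exceed the $\kappa_i$.  Pull
  them back by the functions of Lemma \ref{lem:measurement}(3).  Since every
  subsequence has a convergent subsequence, this shows that
  \[
  \liminf_{n\to\infty}\Sep(M'_n;\kappa_0,\dots,\kappa_l)>0 .
  \]
  Hence $\{M_n\}$ infinitely dissipates if $\sigma_n\to\infty$.  By
  \eqref{eq:Sep}, it is not a L\'evy family unless $\sigma_n\to0$.

  In (3) and (4), the $t_n$ are bounded above and away from zero.  So $g_n$
  itself satisfies \eqref{eq:normalization} with a larger $\Lambda$.  Let $\cP$
  be a subsequential limit of $\cP_{M_n}$.

  We prove (3).  If $W\subset W'$, the orthogonal projection $W'\to W$ is
  equivariant and preserves the Gaussian measures.  It is $1$-Lipschitz for our
  norms, because its adjoint is an isometric inclusion for the dual norms
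  $\ip{L\,\cdot}{\cdot}^{1/2}$.  Thus $X_W\prec X_{W'}$, and the family
  $\{X_W\}$ is directed.  Since $(\cX,\square)$ is separable, we may replace
  this family in Proposition \ref{prop:limit} by an increasing sequence.

  We prove (4).  By Lemma \ref{lem:nu}, we always have $\nu\le\sigma^{-2}$.
  Suppose that \eqref{eq:criterion} holds, so that $\nu=\sigma^{-2}$.  For every
  $W$ we have $A\ge\sigma^{-2}I$, and so $X_W\prec\Gamma^r_{\sigma^2}$.  Hence
  $\cP\subset\cP_{\Gamma^\infty_{\sigma^2}}$.

  The first eigenspace of $M_n$ is a nontrivial representation of $G_n$, whose
  Lie algebra is simple.  Its dimension therefore tends to infinity.  For any
  $r$, a choice of $r$ orthonormal first eigenfunctions on each $M_n$ defines
  $\bK$-fixed eigenvectors with eigenvalue $\nu$.  They belong to $\bA$ by Lemma
  \ref{lem:spectrum}, and they are primitive by Lemma \ref{lem:nu}.  Their span
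  $W$ has $X_W=\Gamma^r_{\sigma^2}$.  Thus
  $\cP=\cP_{\Gamma^\infty_{\sigma^2}}$, and the whole sequence converges by
  compactness.

  Suppose now that \eqref{eq:criterion} fails.  We may then choose the
  subsequence so that $\nu<\theta<\sigma^{-2}$ for some $\theta$.  Assume that
  $\cP=\cP_{\Gamma^\infty_{\tau^2}}$ for some $\tau$.  By Lemma
  \ref{lem:measurement}(3), the Gaussian law of variance $\tau^2$ is a limit of
  laws of $1$-Lipschitz functions on $M_n$.  The Poincar\'e inequality gives
  $\tau\le\sigma$.

  The spectral projection of $L$ for $[\,0,\theta\,]$ does not annihilate
  $\Pfin$, so there is a nonzero $W$ with $A\le\theta I$.  The function
  $\|x\|_2/\sqrt\theta$ is $1$-Lipschitz on $X_W$, and its law $\fm$ satisfies
  \[
  \fm(t,\infty)\ge\gamma^1(\sqrt\theta\,t,\infty).
  \]
  On the other hand, $[\fm]\in\cP_{\Gamma^\infty_{\tau^2}}$.  By Lemma
  \ref{lem:measurement}(3), $\fm$ is a limit of laws of $1$-Lipschitz functions
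  on the spaces $\Gamma^r_{\tau^2}$.  Gaussian concentration gives
  $\fm(c+t,\infty)\le e^{-t^2/(2\tau^2)}$ for some $c$ and all $t>0$.  Letting
  $t\to\infty$, we obtain $\theta\ge\tau^{-2}\ge\sigma^{-2}$, a contradiction.
\end{proof}

\section{Symmetric spaces and Stiefel manifolds}

For the bi-invariant metric, condition \eqref{eq:criterion} can often be read
off from the action of $K_n$ on $V$.

\begin{prop}\label{prop:normal}
  Let $g_n=g_0$, and let $\delta_n$ be the least dimension of a nonzero
  $K_n$-invariant real subspace of $V$.
  \begin{enumerate}
  \item If each $K_n$ fixes a nonzero vector of $V$, then
    $\lambda_1(M_n)\to1/2$ and $\cP_{M_n}\to\cP_{\Gamma^\infty_2}$.
  \item Assume that each $K_n$ fixes no nonzero vector, and that it commutes
    with some $s_n\in\End_\R(V)$ outside the span of the $J_q$.  Then
    $\lambda_1(M_n)\to1$.  Moreover, $\cP_{M_n}\to\cP_{\Gamma^\infty}$ if and
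    only if $\delta_n\to\infty$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Under right translations, $H_1$ is a sum of copies of $V$, and $L_0=c_n$ on
  it.  By Lemma \ref{lem:spectrum}, $L_0\ge1-o(1)$ on $\cA_1^\perp$.  In case
  (1) it follows that $\nu_D(M_n)=\lambda_1(M_n)=c_n$.

  In case (2), $H_1$ contains no nonzero function on $M_n$.  The entries of
  $xs_nx^{-1}$ are functions on $M_n$ that belong to $\cA_2$, and they are not
  all constant.  Lemma \ref{lem:spectrum} gives $\lambda_1(M_n)\to1$.  We have
  $\nu_D(M_n)=c_n$ if $\delta_n\le D$, and $\nu_D(M_n)\ge1-o(1)$ if
  $\delta_n>D$.  In both cases, Theorem \ref{thm:main}(4) gives the conclusion.
\end{proof}

For example, let $K_n$ be the group of all block diagonal elements of $G_n$ for
a partition of $n$ into at least two blocks.  Then (2) applies, and $\delta_n$
is $d$ times the smallest block size.  So these flag manifolds have a Gaussian
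limit exactly when the smallest block size tends to infinity.

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
  We use Cartan's classification \cite{Helgason}.  The exceptional spaces have
  bounded dimension, so we may treat the classical families one at a time.  In
  each of them the invariant metric is unique up to scale.

  Spheres and the groups $SU(n)$ and $Sp(n)$ are covered by Proposition
  \ref{prop:normal}(1), as is $SO(n)$.  On $\mathrm{Spin}(n)$, the highest
  weight of a representation that does not descend to $SO(n)$ is a spin weight
  plus a dominant weight.  Its Casimir eigenvalue is at least $nc_n/8$.  Hence
  $\mathrm{Spin}(n)$ and $SO(n)$ have the same $\lambda_1$ for large $n$.
  Moreover, a $1$-Lipschitz function on $\mathrm{Spin}(n)$ is within
  $O(n^{-1/2})$ in $L^2$ of its average over the deck group, which is a
  $1$-Lipschitz function on $SO(n)$.  By Lemma \ref{lem:measurement}, the two
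  groups have the same limit, in agreement with \cite{CSUY}.

  The spaces
  \[
  SU(n)/SO(n),\quad SU(n)/Sp(n/2),\quad SO(n)/U(n/2),\quad Sp(n)/U(n)
  \]
  have rank tending to infinity, and $\delta_n\ge n$.  Proposition
  \ref{prop:normal}(2) applies to them.  For $s_n$ we take, respectively,
  complex conjugation, the quaternionic structure, the complex structure, and
  left multiplication by $\sqrt{-1}$.

  There remain the Grassmann manifolds of rank $m\le n/2$, which are oriented if
  $F=\R$.  Apart from spheres, Proposition \ref{prop:normal}(2) applies to them
  with $s_n=\diag(I_m,-I_{n-m})$ and $\delta_n=dm$.  After rescaling to
  $\lambda_1=1$, they therefore converge to $\cP_{\Gamma^\infty}$ if and only if
  $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Stiefel}]
  We write $m=m_n$.  The Euclidean distance does not exceed the Riemannian one.
  So for (1) it suffices to bound the subsequential limits from above for the
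  Riemannian distance and from below for the Euclidean distance.

  We begin with the upper bound.  Let $\fh$ be the Lie algebra of $G_m$, placed
  in the upper left block.  If $F=\C$, we add to $\fh$ the line spanned by
  $\sqrt{-1}\diag(I_m,-\frac m{n-m}I_{n-m})$.  Let $g_n$ be the left-invariant
  metric that equals $g_0$ on $\fh$ and $g_0/2$ on $\fh^\perp$, the two spaces
  being orthogonal.  Elements of $\fh$ are block diagonal, and elements of
  $\fh^\perp$ have zero upper left block.  Hence taking the first $m$ columns is
  a $1$-Lipschitz measure-preserving map
  \[
  (G_n,g_n)\longrightarrow\sqrt N\,V^F_{n,m}.
  \]

  The Laplacian of $g_n$ is $L=2L_0-L_\fh\ge L_0$, where $L_\fh=-\sum\xi_i^2$
  for a $g_0$-orthonormal basis of $\fh$.  On $\cA_1^\perp$ we have
  $L\ge1-o(1)$.  The largest eigenvalue of $L_\fh$ on $H_1$ is that of
  $-\sum\xi_i^2$ on $V$, which is
  \[
  \frac{\dim G_m}{Nm}+O(1/n)=\frac m{2n}+O(1/n).
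  \]
  Therefore $\lambda_1(G_n,g_n)\to1-\alpha/2$.  By Theorem \ref{thm:main}(4)
  with trivial $K_n$, the pyramids of $(G_n,g_n)$ converge to
  $\cP_{\Gamma^\infty_{2/(2-\alpha)}}$.  This proves the upper bound.

  For the lower bound, fix $r$ and define
  \[
  u_n(U):=\sqrt N\,(\operatorname{Re}U_{11},\dots,\operatorname{Re}U_{r1}),
  \qquad U\in V^F_{n,m}.
  \]
  The first column of $U$ is uniform on $S^{N-1}$, so the law of $u_n$ tends to
  $\gamma^r$.  Let $a\in\R^r\subset F^n$ be a unit vector, and let $T$ be the
  $n\times m$ matrix with first column $a$ and all other columns zero.  Put
  $b:=U^*a$ and $S:=(U^*T+T^*U)/2$.  For the Frobenius norm and its real inner
  product, we have
  \[
  \|T-US\|^2=1-\|S\|^2,\qquad
  \|S\|^2\ge\frac12\sum_{j=2}^m|b_j|^2 .
  \]
  For $U'\in V^F_{n,m}$, the difference $\Delta:=U'-U$ satisfies
  $U^*\Delta+\Delta^*U=-\Delta^*\Delta$.  Consequently
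  \[
  \ip T\Delta=\ip{T-US}\Delta-\tfrac12\ip S{\Delta^*\Delta}
  \le(1-\|S\|^2)^{1/2}\|\Delta\|+\tfrac12\|\Delta\|^2 .
  \]

  The vector $b$ consists of $m$ coordinates of a uniform unit vector in $F^n$.
  So $\sum_{j=2}^m|b_j|^2\to\alpha$ in probability.  This sum is a quadratic
  form in $a\in\R^r$, so the convergence is uniform in $a$.  Put
  $\ell:=\sqrt N\|\Delta\|$.  For $U$ in a set of measure tending to one and for
  all $U'$, we obtain
  \[
  \|u_n(U')-u_n(U)\|_2\le(1-\alpha/2+o(1))^{1/2}\,\ell+\frac{\ell^2}{2\sqrt N}.
  \]
  Thus the maps $(1-\alpha/2)^{-1/2}u_n$ are asymptotically $1$-Lipschitz.  By
  Lemmas \ref{lem:extension} and \ref{lem:measurement}, every subsequential
  limit contains $\Gamma^r_{2/(2-\alpha)}$.  As $r$ is arbitrary, (1) follows.

  We prove (2).  The Riemannian metric of $\sqrt N\,\mathrm{Gr}^F_{n,m}$ is
  induced by $g_0/2$.  So the assertion for this metric follows from Proposition
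  \ref{prop:normal}(2) by scaling.  In terms of the principal angles
  $\theta_i\in[\,0,\pi/2\,]$, the Riemannian and Euclidean distances are
  \[
  \Bigl(N\sum_i\theta_i^2\Bigr)^{1/2}\qquad\text{and}\qquad
  \Bigl(4N\sum_i\sin^2(\theta_i/2)\Bigr)^{1/2}.
  \]
  If the second is at most $R$, then all $\theta_i$ are $O(RN^{-1/2})$, and the
  ratio of the two distances tends to one uniformly.  A map into a fixed bounded
  set that is $1$-Lipschitz for the Riemannian distance is therefore
  $(1+o(1))$-Lipschitz for the Euclidean distance.  By Lemma
  \ref{lem:measurement}, the two distances give the same limit.
\end{proof}

\end{document}
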